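\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{mthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sg}{\varSigma}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Defn}[1]{\textbf{#1}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\lk}{lk}

\title[One skeleton at a time]{The generic Lefschetz theorem,\\ one skeleton at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take a triangulated sphere, and divide its face ring by generic linear parameters. Why does the quotient satisfy the hard Lefschetz theorem? How much does one need to know to see it?

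We prove Adiprasito's generic Lefschetz theorem, over the reals and including the Hall--Laman relations, without quoting any theorem about face rings. The proof rests on one injective map, leading from each skeleton to the next lower one: divide a cycle by a parameter, then take the boundary. Poincar\'e duality and the anisotropy theorem of Papadakis and Petrotou both follow by inductions of a few lines along this map. No formula for the degree map, no Frobenius splitting and no derivative beyond the first is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The approach via genericity}
For the boundary of a simplicial polytope, Stanley \cite{Sta80} obtained the hard Lefschetz property from a projective toric variety. A general sphere comes with no such variety, and Adiprasito \cite{Adi18} replaced convexity by a generic choice of parameters. His argument is long and geometric. Papadakis and Petrotou \cite{PP20} then found an algebraic one in characteristic two, which has since been shortened several times. This paper gives a proof that starts from the definitions and takes about three pages.

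\subsection{The Lefschetz property and the Hall--Laman relations}
Let $\Sg$ be a $(d-1)$-sphere on $n$ vertices. An \Defn{Artinian reduction} of its face ring is a finite-dimensional quotient $\A=\R[\Sg]/(\theta_1,\dots,\theta_d)$ by $d$ linear forms. Reductions are parametrized by the coefficient matrices of these forms in $\R^{d\times n}$. We prove the main theorem of \cite{Adi18}, which reads as follows in the case of PL spheres.

\begin{mthm}\label{thm:main}
Let $\Sg$ be a PL sphere, or more generally a mod $2$ homology sphere, of dimension $d-1$. One can find an open dense set $\mathcal R$ of Artinian reductions of $\R[\Sg]$, and for each $\A\in\mathcal R$ an open dense set $\mathcal L\subset\A^1$, so that the following hold whenever $\ell\in\mathcal L$ and $0\le k\le d/2$.
\begin{enumerate}
\item \emph{Lefschetz property:} Multiplication by $\ell^{d-2k}$ maps $\A^k$ bijectively to $\A^{d-k}$.
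\item \emph{Hall--Laman relations:} If $\I\subset\A$ is an ideal generated by squarefree monomials, then the form
\[Q_{\ell,k}(u,w)\ =\ \deg(uw\ell^{d-2k})\]
is nondegenerate both on $\I^k$ and on $(\ann\I)^k$.
\end{enumerate}
\end{mthm}

Here $\deg$ is a linear isomorphism $\A^d\to\R$, whose choice does not affect the statement.

\subsection{Anisotropy of the pairing}
On the way we prove a stronger property, which holds when the coefficients $\ba$ of $\theta_1,\dots,\theta_d$ and $\ell$ are independent indeterminates. In this form it is due to Karu and Xiao \cite{KX23}, following \cite{PP20}.

\begin{mthm}[Anisotropy]\label{thm:an}
Let $\Sg$ be as above, let $F$ be $\F_2(\ba)$ or $\Q(\ba)$, and let $\A_F=F[\Sg]/(\theta_1,\dots,\theta_d)$. Then $\ell^{d-2k}u^2\neq0$ for every nonzero $u\in\A_F^k$ with $k\le d/2$.
\end{mthm}

\subsection{Why skeleta? Comparison with earlier proofs}
The earlier algebraic proofs have two separate parts. The first is Poincar\'e duality for $\A$, that is, the theorem of Reisner, Hochster and Stanley that the face ring of a sphere is Gorenstein \cite{Rei76,Sta96}. It is usually proved with local cohomology; see \cite{Bag05,AY20} for more elementary treatments.

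The second part is a computation in characteristic two. In \cite{PP20,APP21,KX23}, it is a differential identity for the degree map. In \cite{Kat25,AKOPP26a,AKOPP26b}, it is the Parseval--Rayleigh identity, which \cite{AH26} explains through linking numbers.

The shortest computation we know, and the closest to ours, is that of Hibi and Miyashita \cite[Example~3.2 and Lemma~3.3]{HM26}, which already avoids the degree map. They multiply a relation $\ell u^2\in(\theta_1,\dots,\theta_d)$ by $\theta_1\cdots\theta_d$ and apply a differential operator of order $d+1$. They then extend a Frobenius splitting to rational function coefficients, use it to extract square roots, and conclude by duality. Their argument is short once duality is granted, and it applies to many rings other than face rings.

For spheres, the two parts can be made one. Passing through the skeleta gives an elementary proof of duality, and the map used in that proof yields anisotropy by a one-line identity. The Gorenstein theorem is no longer an input, the splitting disappears, and the differential operator shrinks to a first derivative.

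\subsection{Key ideas}
We use modules $\M_0,\dots,\M_d$, where $\M_j$ consists of the $(j-1)$-cycles with polynomial coefficients, modulo the first $j$ parameters. The first is the ground field and the last is the Artinian reduction.
\begin{enumerate}
\item Dividing by $\theta_j$ and taking the boundary is an injection $\delta\colon\M_j^k\to\M_{j-1}^{k-1}$. It moves each question down to degree zero, where we deal with ordinary cycles.
\item In characteristic two, the square of a cycle is a cycle, and
\[\delta(u^2)\ =\ \theta_j\,(\delta u)^2.\]
\item The definition of $\M_{j-1}$ does not involve $\theta_j$. We may therefore differentiate the right-hand side by a coefficient of $\theta_j$, which replaces $\theta_j$ by a variable of our choice.
\end{enumerate}

What we believe to be new is the identity in (2) and the induction built on it. The rest has precedents. The idea of proving anisotropy by differentiating in characteristic two is from \cite{PP20}, and \cite{HM26} differentiates relations, as we do. Our chain complex is the standard one that computes canonical modules of face rings \cite[Section~5.7]{BH98}, and classes of $\A$ were read as simplicial cycles in \cite{TW00}. The alternation between a pairing in one dimension and a Lefschetz map in the next lower one is the plan of \cite{Adi18}, with skeleta now in place of hypersurfaces. Finally, the steps from squares to powers of $\ell$, and from $\F_2(\ba)$ to $\Q(\ba)$, are variants of known arguments, see \cite{KX23}.

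\subsection{Applications}
Theorem~\ref{thm:main}(1) implies the $g$-theorem for these spheres and the Gr\"unbaum--Kalai--Sarkaria inequality for PL embeddings, as explained in \cite{Adi18}. Theorem~\ref{thm:main}(2) contains the biased Poincar\'e duality of that paper: a nonzero $u\in\I^k$ pairs nontrivially with an element $w\ell^{d-2k}$ of $\I^{d-k}$.

\section{Design of the paper}
Section~\ref{sec:basic} sets up the chain complex. Section~\ref{sec:descent} constructs $\delta$ and deduces duality, and Section~\ref{sec:squares} deduces anisotropy. All this happens in characteristic two, so there are no signs or orientations. Section~\ref{sec:lift} passes to the real numbers, and Section~\ref{sec:beyond} records the scope of the argument.

\section{Basic notions}\label{sec:basic}

\subsection{Spheres and face rings}
Throughout, $\Sg$ is a simplicial complex of dimension $d-1\ge0$ on the vertices $1,\dots,n$. We assume that it is a \Defn{mod $2$ homology sphere}: for every face $\tau$, the empty face included, the link
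\[\lk_\tau\Sg\ =\ \{\sigma\setminus\tau:\ \tau\subset\sigma\in\Sg\}\]
has the reduced $\F_2$-homology of a sphere of dimension $d-1-|\tau|$. PL spheres qualify, as their links are spheres. The condition forces every facet to have $d$ vertices, and every face with $d-1$ vertices to lie in exactly two facets. Hence the top homology of each link is generated by the sum of its facets.

For a commutative ring $R$, the \Defn{face ring} $R[\Sg]$ is the quotient of $R[x_1,\dots,x_n]$ by the monomials whose support is not a face. The remaining monomials form a basis. An upper index on a module denotes the degree in the variables $x_v$.

\subsection{Generic coordinates}
Take indeterminates $\ba=(a_{iv})$, where $1\le i\le d+1$ and $1\le v\le n$, and put
\[\theta_i\ =\ \sum_v a_{iv}x_v,\qquad \ell\ =\ \theta_{d+1},\qquad \Theta_j\ =\ (\theta_1,\dots,\theta_j),\qquad \Theta_0\ =\ 0.\]
For a $\Z[\ba]$-algebra $R$, let $\A_R=R[\Sg]/\Theta_dR[\Sg]$. Until Section~\ref{sec:lift} we work over $K=\F_2(\ba)$.

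For a face $\sigma$, let $K[\sigma]=K[x_1,\dots,x_n]/(x_v:v\notin\sigma)$. A square matrix of distinct indeterminates is invertible over $K$, so
\begin{equation}\label{eq:poly}
K[\sigma]\ \text{ is the polynomial ring }\ K[\theta_1,\dots,\theta_j],\quad\text{where } j=|\sigma|.
\end{equation}

\subsection{Regular sequences}
Call ring elements $f_1,\dots,f_r$ \Defn{regular} on a module $N$ if each $f_i$ acts injectively on $N/(f_1,\dots,f_{i-1})N$. We use one standard fact about them.

\begin{lem}\label{lem:reg}
An exact sequence $0\to L\to M\to N\to0$ stays exact modulo any sequence that is regular on $N$.
\end{lem}

\begin{proof}
By iteration it suffices to treat one element $f$, and only the injectivity of $L/fL\to M/fM$ is in question. If $fm\in L$, then $f$ kills the image of $m$ in $N$, so $m\in L$.
\end{proof}

\subsection{Cycles with polynomial coefficients}
For $0\le j\le d$, define
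\[C_j\ =\ \prod_{\sigma\in\Sg,\ |\sigma|=j}K[\sigma],\qquad
\partial\colon C_j\to C_{j-1},\qquad
(\partial c)_\tau\ =\ \sum_{\sigma\supset\tau}c_\sigma|_\tau .\]
Here $C_{-1}=0$, and $|_\tau$ sets the variables outside $\tau$ to zero. The map $\partial$ is a homomorphism of graded $K[x_1,\dots,x_n]$-modules. Its kernel $Z_j\subset C_j$ is the module of \Defn{cycles}.

\begin{lem}\label{lem:exact}
For $1\le j\le d$, the sequence
\begin{equation}\label{eq:ses}
0\ \longrightarrow\ Z_j\ \longrightarrow\ C_j\ \xrightarrow{\ \partial\ }\ Z_{j-1}\ \longrightarrow\ 0
\end{equation}
is exact. Restriction to the facets is a ring isomorphism $K[\Sg]\to Z_d$.
\end{lem}

\begin{proof}
Split $C_\bullet$ into summands, one for each monomial whose support $\tau$ is a face. Such a monomial is nonzero in $K[\sigma]$ exactly if $\sigma\supset\tau$, so its summand is the augmented chain complex of $\lk_\tau\Sg$ over $K$. This complex is exact except at $j=d$. There its kernel is spanned by the sum of all facets, which is the image of the given monomial of $K[\Sg]$.
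\end{proof}

This is all the topology we need.

\section{Descent and Poincar\'e duality}\label{sec:descent}

\subsection{The descent map}
For $0\le j\le d$, put
\[\M_j\ =\ Z_j/\Theta_jZ_j.\]
Then $\M_d=\A_K$, while $\M_0=K$ is concentrated in degree zero. Nothing is divided out in degree zero, so $\M_j^0=Z_j^0$ consists of ordinary cycles with coefficients in $K$. For $j\ge1$ we also stop one parameter early, and write
\[\overline Z_j\ =\ Z_j/\Theta_{j-1}Z_j,\qquad
\overline C_j\ =\ C_j/\Theta_{j-1}C_j\ =\ \prod_{|\sigma|=j}K[\theta_j],\]
where the last equality is \eqref{eq:poly}.

\begin{lem}\label{lem:cm}
For $1\le j\le d$, the forms $\theta_1,\dots,\theta_j$ are regular on $Z_j$, and
\[0\ \longrightarrow\ \overline Z_j\ \longrightarrow\ \overline C_j\ \xrightarrow{\ \partial\ }\ \M_{j-1}\ \longrightarrow\ 0\]
is exact.
\end{lem}

\begin{proof}
By induction, $\theta_1,\dots,\theta_{j-1}$ are regular on $Z_{j-1}$; for $j=1$ this is vacuous. By Lemma~\ref{lem:reg}, Sequence~\eqref{eq:ses} stays exact modulo $\Theta_i$ for every $i<j$. The case $i=j-1$ is the second claim. Moreover, $Z_j/\Theta_iZ_j$ embeds in $C_j/\Theta_iC_j$, on which $\theta_{i+1}$ acts injectively by \eqref{eq:poly}. This is the first claim.
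\end{proof}

Let $j,k\ge1$. Every element of $\overline C_j$ of degree $k$ is uniquely divisible by $\theta_j$. So a class $u$ of degree $k$ in $\M_j=\overline Z_j/\theta_j\overline Z_j$ has a representative $\theta_jc\in\overline Z_j$ with $c\in\overline C_j$ of degree $k-1$. Define the \Defn{descent} of $u$ by
\[\delta u\ =\ \partial c.\]

\begin{lem}[Descent lemma]\label{lem:descent}
For $j,k\ge1$, the map $\delta\colon\M_j^k\to\M_{j-1}^{k-1}$ is well defined, $K$-linear and injective, and $\delta(x_vu)=x_v\,\delta u$.
\end{lem}

\begin{proof}
Unique divisibility and Lemma~\ref{lem:cm} give
\[\theta_jc\in\theta_j\overline Z_j\quad\Longleftrightarrow\quad c\in\overline Z_j\quad\Longleftrightarrow\quad\partial c=0,\]
so $\delta$ is well defined and injective. Both $\partial$ and division by $\theta_j$ are $K$-linear and commute with $x_v$.
\end{proof}

\subsection{Poincar\'e duality}

\begin{lem}\label{lem:socle}
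Consider a nonzero $u\in\M_j^k$ with $k<j$. Then $x_vu\ne0$ for some vertex $v$.
\end{lem}

\begin{proof}
For $k\ge1$, apply induction on $k$ to $\delta u$, using Lemma~\ref{lem:descent}.

For $k=0$, choose a face $\sigma$ with $u_\sigma\neq0$ and a vertex $v\in\sigma$. Write $x_vu=\theta_jc$ in $\overline C_j$. The ordinary chain $c$ vanishes on all faces that miss $v$. It does not vanish on $\sigma$: the element $x_v$ is nonzero in $K[\sigma]/\Theta_{j-1}=K[\theta_j]$, because the quotient by it is $K[\sigma\setminus v]/\Theta_{j-1}=K$. Hence the coefficient of $\delta(x_vu)=\partial c$ at $\sigma\setminus v$ is $c_\sigma\ne0$.
\end{proof}

\begin{cor}\label{cor:pd}
The algebra $\A_K$ vanishes above degree $d$, the space $\A_K^d$ is one-dimensional, and the pairing $\A_K^k\times\A_K^{d-k}\to\A_K^d$ is perfect.
\end{cor}

\begin{proof}
Descending $d$ times embeds $\A_K^{d+i}$ in $\M_0^i$, which is $K$ for $i=0$ and zero for $i>0$. By repeated use of Lemma~\ref{lem:socle}, every nonzero homogeneous element of $\A_K$, and in particular $1$, has a nonzero multiple of degree $d$.
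\end{proof}

\section{Anisotropy via descent}\label{sec:squares}

\subsection{Two identities}
In characteristic two, squaring in the rings $C_j$ is additive and commutes with $\partial$. It therefore preserves $Z_j$, $\Theta_iZ_j$ and $\Theta_iC_j$, and induces compatible maps $u\mapsto u^2$ on $\overline Z_j$, $\overline C_j$ and $\M_j$. So classes in $\M_j$ have squares, although we have no product on $\M_j$ for $j<d$. On $\M_d=\A_K$ this is the usual square.

If $u\in\M_j^k$, with $j,k\ge1$, is represented by $\theta_jc$, then $u^2$ is represented by $\theta_j\cdot\theta_jc^2$. Since $\partial(\theta_jc^2)=\theta_j(\partial c)^2$, we obtain
\begin{equation}\label{eq:square}
\delta(u^2)\ =\ \theta_j\,(\delta u)^2.
\end{equation}

Next, fix $j$ and let $D_v$ be the derivative with respect to $a_{j+1,v}$, applied to the coefficient of each monomial in a chain. It commutes with $\partial$, obeys the Leibniz rule and kills $\theta_1,\dots,\theta_j$. It therefore preserves $Z_j$ and $\Theta_jZ_j$, and acts additively on $\M_j$. It also kills every square in $C_j$, and $D_v\theta_{j+1}=x_v$. Hence
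\begin{equation}\label{eq:derivative}
D_v(\theta_{j+1}u^2)\ =\ x_vu^2\qquad\text{for all } u\in\M_j.
\end{equation}

\subsection{The inductive step}

\begin{prp}\label{prp:an}
Consider a nonzero $u\in\M_j^k$, where $0\le j\le d$.
\begin{enumerate}
\item If $2k\le j$, then $u^2\neq0$.
\item If $2k<j$, then $\theta_{j+1}u^2\neq0$.
\end{enumerate}
\end{prp}

\begin{proof}
For each $u$, the first claim implies the second: if $2k<j$, then Lemma~\ref{lem:socle} gives a vertex with $x_vu^2\ne0$, and by \eqref{eq:derivative} this is a derivative of $\theta_{j+1}u^2$.

We prove the first claim by induction on $k$. For $k=0$, it holds because $\M_j^0$ lies in the product of fields $C_j^0$. For $k\ge1$, the class $\delta u\in\M_{j-1}^{k-1}$ is nonzero and $2(k-1)<j-1$. The second claim for $\delta u$, together with \eqref{eq:square}, gives $\delta(u^2)=\theta_j(\delta u)^2\neq0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:an} over $K=\F_2(\ba)$}]
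We use Proposition~\ref{prp:an} for $j=d$, where $\theta_{j+1}=\ell$, to show by induction on $e$ that $\ell^eu^2\ne0$ for $0\le e\le d-2k$. The case $e=0$ is its first part. For $e\ge1$, put $m=\lfloor e/2\rfloor<e$ and $w=\ell^mu$. Then $w\neq0$, because $wu=\ell^mu^2\ne0$. Now $\ell^eu^2$ equals $w^2$ or $\ell w^2$ and has degree at most $d$, so it is nonzero by the proposition.
\end{proof}

\subsection{Avocation: Polygons}
For $d=2$, the induction can be seen in one formula. A nonzero $u\in\A_K^1$ descends to a nonzero $0$-cycle $(w_v)$. On the vertex $v$, the form $\theta_i$ restricts to $a_{iv}x_v$, so
\[\delta(\delta(u^2))\ =\ \sum_v\frac{a_{2v}}{a_{1v}}\,w_v^2.\]
The derivative of this sum with respect to $a_{2v}$ is $w_v^2/a_{1v}$. Hence the sum is not zero.

\section{Lifting to characteristic zero and proof of the main theorem}\label{sec:lift}

\subsection{From two to zero}
Let $F=\Q(\ba)$, and let $V=\Z[\ba]_{(2)}$ be the ring of fractions whose denominator is nonzero modulo $2$. This is a discrete valuation ring with $V/2V=K$ and $V[\frac12]=F$.

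\begin{proof}[\textbf{Proof of Theorem~\ref{thm:an} over $F=\Q(\ba)$}]
By Lemma~\ref{lem:cm}, the forms $\theta_1,\dots,\theta_d$ are regular on $Z_d=K[\Sg]$. So Lemma~\ref{lem:reg} applies to
\[0\ \longrightarrow\ V[\Sg]\ \xrightarrow{\ \cdot2\ }\ V[\Sg]\ \longrightarrow\ K[\Sg]\ \longrightarrow\ 0,\]
and shows that $2$ acts injectively on $\A_V$, with cokernel $\A_K$. Each $\A_V^k$ is thus finitely generated and torsion-free over $V$, hence free. It follows that $\A_V\subset\A_V[\frac12]=\A_F$, and that
\begin{equation}\label{eq:dim}
\dim_F\A_F^k\ =\ \dim_K\A_K^k\qquad\text{for all }k.
\end{equation}
Given a nonzero $u\in\A_F^k$, scale it by a power of $2$ so that it lies in $\A_V$ but not in $2\A_V$. By the theorem over $K$, the element $\ell^{d-2k}u^2$ is nonzero modulo $2$. So it is nonzero in $\A_V$, and hence in $\A_F$.
\end{proof}

\subsection{From indeterminates to real numbers}

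\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Both assertions hold over $F=\Q(\ba)$. Indeed, by Corollary~\ref{cor:pd} and \eqref{eq:dim}, we have $\A_F^{d+1}=0$, $\dim\A_F^d=1$ and $\dim\A_F^k=\dim\A_F^{d-k}$. By Theorem~\ref{thm:an}, $Q_{\ell,k}(u,u)\neq0$ for all nonzero $u\in\A_F^k$. So $Q_{\ell,k}$ is nondegenerate on \emph{every} subspace of $\A_F^k$, and multiplication by $\ell^{d-2k}$ is injective on $\A_F^k$, hence bijective.

The assertions we need can be checked by a finite computation in linear algebra over $F$. Start from the matrices, in the monomial bases, of the maps $(g_1,\dots,g_d)\mapsto\sum\theta_ig_i$ into $F[\Sg]^m$, for $m\le d+1$. Their entries lie in $\Z[\ba]$. Gaussian elimination produces in turn:
\begin{enumerate}
\item a monomial basis of each $\A_F^m$ and the expansion of every monomial of degree $m$ in it, and hence the multiplication table of $\A_F$;
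\item for each of the finitely many sets of squarefree monomials, generating an ideal $\I$, a basis of $\I^k$ (spanned by their multiples) and of $(\ann\I)^k$ (their common kernel);
\item the determinants of $Q_{\ell,k}$ in these bases, and the determinants of the Lefschetz maps, all of which are nonzero.
\end{enumerate}
Let $P\in\Z[\ba]$ be the product of the numerators and denominators of all nonzero rational functions that occur. At a real point $(\theta,\ell)\in\R^{d\times n}\times\R^n$ with $P(\theta,\ell)\neq0$, each of these functions is defined and nonzero. So the same steps, with the same pivots, compute the same objects for the real algebra $\A=\R[\Sg]/(\theta_1,\dots,\theta_d)$. Thus $\A$ is an Artinian reduction with $\dim\A^d=1$, and both assertions hold for $\A$ and $\ell$.

Let $\mathcal R$ be the set of those $\theta$ for which $P(\theta,\cdot)$ is not the zero polynomial. Its complement is a proper algebraic subset of $\R^{d\times n}$, so it is open and dense. For $\theta\in\mathcal R$, the set $\{\ell:P(\theta,\ell)\ne0\}$ is open and dense in $\R^n$, and so is its image $\mathcal L$ under the linear surjection $\R^n\to\A^1$.
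\end{proof}

\section{Beyond PL spheres}\label{sec:beyond}
The sphere entered only through Lemma~\ref{lem:exact}, which depends only on the mod $2$ homology of links. The proof therefore covers every triangulation of a topological sphere, PL or not, with the Hall--Laman relations included.

The last section of \cite{Adi18} also states extensions of its main theorem to rational homology spheres and manifolds. We make no claim about these. For what can go wrong in the presence of $2$-torsion, see \cite[Appendix~B]{AH26}.

\end{document}
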